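\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\partial_\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
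\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\D}{\mathrm{d}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\intB}{\int_{\partial\Omega}}

\begin{document}

\title{Stable Rayleigh--B\'enard convection and the classical heat transport law at arbitrarily large Rayleigh numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Oberbeck--Boussinesq system in a disk heated from below. The temperature satisfies the standard or the non--local Dirichlet condition, and the velocity satisfies Navier's condition with a small fixed friction coefficient $\beta$. We prove that two convection rolls are exponentially stable for every Rayleigh number $\Ra\ge1$. As a consequence, the Nusselt number obeys the classical law
\[
\Nu=\tfrac12(\Ra/\beta)^{1/3}+O(1)
\]
on an open set of initial data. The Prandtl number is arbitrary but fixed, and no additional forcing or noise is present.
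\end{abstract}

{\bf Keywords:} Oberbeck--Boussinesq approximation, Rayleigh--B\'enard convection, Nusselt number, stability of equilibria, non--local boundary conditions

\section{Introduction}
\label{i}

Buoyancy--driven motion of a nearly incompressible fluid is described by the \emph{Oberbeck--Boussinesq (OB) system}. In diffusive units, the velocity $\vu=\vu(t,x)$ and the temperature deviation $\Theta=\Theta(t,x)$ solve
\begin{align}
\Div\vu&=0,\label{i1}\\
\Pra^{-1}\big(\partial_t\vu+\vu\cdot\nabla\vu\big)+\nabla\Pi&=\Delta\vu+\Ra\,\Theta\,\ve_2,\label{i2}\\
\partial_t\Theta+\vu\cdot\nabla\Theta&=\Delta\Theta,\label{i3}
\end{align}
where $\Ra$ is the Rayleigh number and $\Pra$ the Prandtl number. In this paper, the fluid fills the unit disk $\Omega\subset R^2$, the cross--section of a horizontal pipe. We prescribe \emph{Rayleigh--B\'enard (RB) boundary conditions} in the form
\begin{align}
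\vu\cdot\vn=0,\quad\big(2\,\mathbb{D}\vu\,\vn+\beta\vu\big)\cdot\vn^\perp&=0\quad\text{on }\partial\Omega,\qquad\beta>0,\label{i4}\\
\Theta|_{\partial\Omega}&=-x_2-\alpha\fint_\Omega\Theta\dx,\qquad\alpha\ge0.\label{i5}
\end{align}
Here $\mathbb{D}\vu$ is the symmetric gradient, $\vn$ is the outer normal, and $x^\perp=(-x_2,x_1)$. The mean value in \eqref{i5} was found by Bella, Feireisl, and Oschmann \cite{BFO} in the low Mach number limit of the Navier--Stokes--Fourier system; the textbook model corresponds to $\alpha=0$. The imposed temperature gradient is aligned with gravity, so the conductive state $\vu=0$, $\Theta=-x_2$ is an equilibrium for any $\Ra$.

Feireisl, Rocca, and Schimperna \cite{FRS} analysed the long--time behaviour of the non--local problem with a no--slip wall. They obtained a bounded absorbing set and stationary statistical solutions, and they proved convergence to equilibrium for small $\Ra$. This leaves open what solutions actually do when $\Ra$ is large. The question is traditionally posed in terms of the \emph{Nusselt number}
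\begin{equation}\label{i6}
\Nu=1+\lim_{T\to\infty}\frac1T\int_0^T\fint_\Omega u_2\Theta\dx\,\D t,
\end{equation}
for which the classical theory of Malkus \cite{Mal} predicts $\Nu\sim\Ra^{1/3}$.

Rigorous work on this law has concentrated on upper bounds in a flat layer. The general estimate $\Nu\lesssim\Ra^{1/2}$ is due to Howard \cite{How} and to Doering and Constantin \cite{DC}. For planar flows between stress--free plates, the exponent was lowered to $5/12$ by Whitehead and Doering \cite{WD}, and recently to $2/5$ by Ding, Jin, Li, and Wen \cite{DJLW}. Navier's condition is treated in \cite{DNN,BN}.

A growing lower bound cannot hold for all solutions, because the conductive state has $\Nu=1$. The meaningful question is whether it holds for solutions that can be observed, that is, on a set of initial data that is not negligible. F\"oldes and Park \cite{FP} obtained a lower bound in the presence of stochastic forcing. Without forcing, the exponent $1/3$ is supported by matched asymptotics and computations of steady rolls \cite{CC,WGLCD}, and by simulations \cite{WCSVL}. An equilibrium, however, says little about neighbouring solutions unless it is stable, and the stability theory of convective states is confined to the vicinity of onset, see e.g.\ Ma and Wang \cite{MW}.

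We answer this question for problem \eqref{i1}--\eqref{i5}. Fix any $\Pra>0$, and let $0<\beta\le\beta_0$, where $\beta_0$ depends only on $\Pra$. For \emph{every} $\Ra\ge1$ and $\alpha\ge0$ we establish:
\begin{itemize}
\item Existence of a clockwise and a counterclockwise convection roll (Theorem \ref{TE}).
\item Nonlinear exponential stability of both rolls (Theorem \ref{TC}).
\item The law $\Nu=\frac12(\Ra/\beta)^{1/3}+O(1)$ on an open set of initial data (Theorem \ref{TN}).
\end{itemize}
To the best of our knowledge, this is the first unforced RB problem in which a convective state is shown to be stable for arbitrarily large $\Ra$. It also appears to be the first in which $\Nu$ is shown to grow with $\Ra$ on an open set of data.

The result has limits. It is two--dimensional and uses the circular shape of the container. The friction has to be small, though independent of $\Ra$, so neither the no--slip wall of \cite{FRS} nor the flat layer is covered. The radius of attraction we obtain is a negative power of $\Ra/\beta$, and we make no claim about solutions that never enter this neighbourhood.

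The rolls consist of an isothermal core rotating rigidly with angular velocity $\delta^{-2}$, surrounded by a boundary layer of width $\delta\sim(\beta/\Ra)^{1/3}$. This picture is classical. It goes back to Batchelor \cite{Bat} and, for a horizontal cylinder, to Weinbaum \cite{Wei}, and it is akin to the flywheel convection of Jones, Moore, and Weiss \cite{JMW} and Proctor \cite{Pro}. A finite--dimensional analogue of our stability result is the Lorenz system \cite{Lor}, whose convective equilibria remain stable for all Rayleigh numbers when its Prandtl parameter is small.

The heart of the matter is stability. A relative energy estimate of the kind used in \cite{FRS} sees a coupling between velocity and temperature of size $\Ra\,\delta$, which grows like $\Ra^{2/3}$. Two observations reduce it to $\Ra\,\delta^3\sim\beta$. First, gravity changes the angular Fourier order by one, so in each pair of coupled modes at least one oscillates at the rotation frequency. Second, the loss of derivatives in the boundary layer is exactly compensated if the velocity carries an extra half derivative in the angle. The perturbation of the angular velocity is damped only at the rate $\beta$ and has to be computed explicitly. We exploit the fast rotation through resolvent bounds, as Gallay \cite{Gal} did for viscous vortices. The passage from such bounds to an algebraic radius of attraction follows Kreiss, Lundbladh, and Henningson \cite{KLH}.

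Section \ref{w} introduces weak solutions and the Fourier decomposition. The rolls are constructed in Section \ref{E}, and Section \ref{R} contains the resolvent estimate. Nonlinear stability is deduced in Section \ref{C}, and the heat transport law in Section \ref{N}.

\section{Preliminary material, weak formulation}
\label{w}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_{-1}$ for the norm of $H^{-1}(\Omega)$. The constants implied in $\lesssim$ and $O(\cdot)$ depend only on $\Pra$, except in Section \ref{C}, where they may also depend on $\alpha$. We always assume
\begin{equation}\label{w0}
0<\beta\le\beta_0,\qquad\Ra\ge1,\qquad\alpha\ge0.
\end{equation}
The number $\beta_0=\beta_0(\Pra)\le\min\{1,\Pra^{-1}\}$ will be decreased finitely many times.

\subsection{Weak solutions}

Let $L^2_\sigma$ be the space of square integrable solenoidal fields with zero normal trace. Let $\mathbb P$ be the orthogonal projection onto it, and set $H^1_\sigma=L^2_\sigma\cap H^1$. The projection $\mathbb P$ is bounded on $H^1$. Each $\vv\in H^1_\sigma$ can be written as $\nabla^\perp\psi$ with a stream function $\psi\in H^2\cap H^1_0$.

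Following \cite{AF,FRS}, we put
\[
\mathcal T=\Theta+\alpha\fint_\Omega\Theta\dx+x_2,\qquad\Lambda Z=Z-\frac{\alpha}{1+\alpha}\fint_\Omega Z\dx,
\]
so that $\Theta=\Lambda\mathcal T-x_2$. The operator $\Lambda$ is self--adjoint on $L^2$, and $(1+\alpha)^{-1}\le\Lambda\le1$. A \emph{weak solution} is a pair
\[
(\vu,\mathcal T)\in C\big([0,\infty);L^2_\sigma\times L^2\big)\cap L^2_{\rm loc}\big([0,\infty);H^1_\sigma\times H^1_0\big)
\]
such that
\begin{align*}
\frac1\Pra\Big(\frac{\D}{\D t}\intO\vu\cdot\vxi\dx+\intO(\vu\cdot\nabla\vu)\cdot\vxi\dx\Big)+2\intO\mathbb D\vu:\mathbb D\vxi\dx+\beta\intB\vu\cdot\vxi\dS&=\Ra\intO\Theta\,\xi_2\dx,\\
\frac{\D}{\D t}\intO\Theta\phi\dx+\intO\big(\phi\,\vu\cdot\nabla\Theta+\nabla\Theta\cdot\nabla\phi\big)\dx&=0
\end{align*}
for all $\vxi\in H^1_\sigma$ and $\phi\in H^1_0$. As for the planar Navier--Stokes system, Galerkin's method and Ladyzhenskaya's inequality yield a unique weak solution for any initial data $(\vu_0,\Theta_0)\in L^2_\sigma\times L^2$, and it depends continuously on the data. See \cite{Kel} for Navier's condition and \cite{AF} for the role of $\Lambda$.

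\subsection{Fourier modes}

We use polar coordinates $(r,\varphi)$ and the abbreviations
\[
d=1-r,\qquad\ell=1+\log(1/r),\qquad\jb m=1+|m|.
\]
A scalar function is expanded as $f=\sum_mf_m$, where $f_m=\hat f_m(r)e^{im\varphi}$ is its \emph{mode of order $m$}. A vector field is expanded through its polar components $v^r$, $v^\varphi$, and $\pp$ acts on these components.

The modes are the eigenspaces of the rotation group. They are therefore orthogonal in $L^2$, $H^1$, and $H^{-1}$, and their order is preserved by $\nabla$, $\Div$, $\curl$, $\mathbb P$, and $\Lambda$. Orders add under multiplication. The constant fields $\ve_1$, $\ve_2$ consist of modes of order $\pm1$. Hence the Cartesian components of a vector mode of order $m$ consist of scalar modes of order $m\pm1$.

Let $\|f\|_{(r)}$ be the norm of $f(r,\cdot)$ in $L^2(0,2\pi)$, and set
\begin{equation}\label{w1}
\|\vv\|_\pm^2=\sum_m\jb m^{\pm1}\|\vv_m\|_{H^1}^2.
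\end{equation}

\begin{Lemma}[{\bf Traces on circles}]\label{Lw}
Any scalar or vector mode $f$ of order $m$ satisfies
\begin{equation}\label{w2}
\|f\|\lesssim\jb m^{-1}\|f\|_{H^1},\qquad\|f\|_{(r)}\lesssim\ell\,\jb m^{-1/2}\|f\|_{H^1}.
\end{equation}
If $\vv\in H^1_\sigma$ has the stream function $\psi$, then
\begin{equation}\label{w3}
\|\psi\|_{(r)}\lesssim d\,\|\vv\|_-,\qquad\|v^\varphi\|_{(r)}\lesssim\ell\,\|\vv\|_+,\qquad\|v^r\|_{(r)}\lesssim d\,\ell\,\|\vv\|_+.
\end{equation}
\end{Lemma}

\begin{proof}
For a scalar mode of order $m\ne0$, we have $|m|\,\|f/r\|\le\|\nabla f\|$ and
\[
|\hat f(r)|^2\le2\int_0^1|\hat f|\,|\hat f'|\,\D s\lesssim|m|^{-1}\|\nabla f\|^2.
\]
For $m=0$, the trace theorem and the Cauchy--Schwarz inequality give $|\hat f(r)|\lesssim\ell\|f\|_{H^1}$. Vector modes are handled through their Cartesian components. This proves \eqref{w2}.

Integrating $\partial_r\psi=v^\varphi$ from $r$ to $1$, we get $\|\psi_m\|_{(r)}\lesssim d\,\jb m^{-1/2}\|\vv_m\|_{H^1}$. To estimate $v^r$, we use $v^r=-r^{-1}\pp\psi$ for $r\ge1/2$ and \eqref{w2} for $r<1/2$. Summing the squares over $m$ yields \eqref{w3}.
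\end{proof}

\subsection{Temperature in a rigidly rotating fluid}

For $\zeta\in\mathbb C\setminus(-\infty,0]$, let $B_\zeta(r)=I_1(\sqrt\zeta\,r)/I_1(\sqrt\zeta)$, where $I_\nu$ are the modified Bessel functions. Then $B_\zeta(1)=1$, and
\begin{equation}\label{w4}
\Delta(B_\zeta e^{\pm i\varphi})=\zeta B_\zeta e^{\pm i\varphi},\qquad\intO x_1B_\zeta e^{\pm i\varphi}\dx=\pi\mu(\zeta),\qquad\mu(\zeta)=\frac{I_2(\sqrt\zeta)}{\sqrt\zeta\,I_1(\sqrt\zeta)}.
\end{equation}
We have $I_\nu(z)=e^z(2\pi z)^{-1/2}(1+O(|z|^{-1}))$ as $|z|\to\infty$, uniformly for $|\arg z|\le2\pi/5$, see \cite[Section 7.23]{Wat}. Together with Cauchy's estimate for the derivative, this gives
\begin{equation}\label{w5}
\mu(\zeta)=\zeta^{-1/2}\big(1+O(|\zeta|^{-1/2})\big),\qquad\mu'(\zeta)=-\tfrac12\zeta^{-3/2}\big(1+O(|\zeta|^{-1/2})\big)
\end{equation}
for large $|\zeta|$ with $|\arg\zeta|\le2\pi/3$.

Given a small $\delta>0$, set $\zeta_0=i\delta^{-2}$ and $\Theta^0=-\operatorname{Im}(B_{\zeta_0}e^{i\varphi})$. This is the steady temperature associated with the velocity $\delta^{-2}x^\perp$:
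\begin{equation}\label{w6}
\delta^{-2}\pp\Theta^0=\Delta\Theta^0,\qquad\Theta^0|_{\partial\Omega}=-x_2,\qquad\intO x_1\Theta^0\dx=\frac{\pi\delta}{\sqrt2}\big(1+O(\delta)\big).
\end{equation}

\section{Convective equilibria}
\label{E}

We look for an equilibrium of the form $\vu=\delta^{-2}x^\perp+\vV$. The parameter $\delta$ is not known in advance. We restrict it by
\begin{equation}\label{E0}
2\beta\le\eps\le4\beta,\qquad\text{where }\eps=\Ra\,\delta^3.
\end{equation}
In view of \eqref{w0}, both $\eps$ and $\delta$ are small if $\beta_0$ is small.

Let $W=\curl\vV$. We require $\Theta(-x)=-\Theta(x)$ and $W(-x)=W(x)$. Thus $\Theta$ has only modes of odd order, while $W$ and $\vV$ have only modes of even order. In particular, the mean value in \eqref{i5} vanishes. Navier's condition on the unit circle reads $\curl\vu=(2-\beta)u^\varphi$. The stationary problem therefore consists of
\begin{align}
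\delta^{-2}\pp\Theta-\Delta\Theta&=-\Div(\Theta\vV),&\Theta|_{\partial\Omega}&=-x_2,\label{E1}\\
\Pra^{-1}\delta^{-2}\pp W-\Delta W&=\Div\big(\Ra\,\Theta\ve_1-\Pra^{-1}W\vV\big),&W_m|_{\partial\Omega}&=(2-\beta)V_m^\varphi\ \ (m\ne0),\label{E2}
\end{align}
together with the mode of order zero of Navier's condition,
\begin{equation}\label{E3}
\intB\big(2u^\varphi-\curl\vu\big)\dS=\beta\intB u^\varphi\dS.
\end{equation}
We first solve \eqref{E1}, \eqref{E2} for a given $\delta$, and then use \eqref{E3} to determine $\delta$.

\subsection{Boundary layer estimates}

Let $\rho=\exp(\kappa d/\delta)$, where $\kappa=\kappa(\Pra)\in(0,1/2]$ is fixed in the next lemma. We use the norms
\begin{equation}\label{E4}
[f]=\delta^{-1/2}\sum_m\jb m^2\|\rho f_m\|,\qquad[f]_1=[f]+\delta[\nabla f].
\end{equation}
Since $\jb{m+k}\le\jb m\jb k$, we have
\begin{equation}\label{E5}
[fg]\le[f]\sum_m\jb m^2\|g_m\|_{L^\infty}.
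\end{equation}

\begin{Lemma}\label{LE1}
Let $p\in\{1,\Pra^{-1}\}$, and let $g,\vh\in L^2$ be a scalar and a vector mode of order $m$.

{\rm (i)} If $m\ne0$ and $b\in\mathbb C$, the solution of
\[
p\,\delta^{-2}\pp f-\Delta f=g+\Div\vh,\qquad f|_{\partial\Omega}=be^{im\varphi}
\]
satisfies
\[
\|\rho f\|+\delta\|\rho\nabla f\|\lesssim\delta^2\|\rho g\|+\delta\|\rho\vh\|+(\delta|m|)^{1/2}|b|.
\]

{\rm (ii)} If $m=0$, the radial function $f$ defined by $\partial_rf=-h^r$ and $f|_{r=\delta}=0$ solves $-\Delta f=\Div\vh$, and
\[
\|\rho f\|+\delta\|\rho\nabla f\|\lesssim\delta\|\rho\vh\|.
\]
\end{Lemma}

\begin{proof}
(i) Suppose first that $b=0$, and test the equation with $\rho^2\bar f$. The principal terms are $ipm\delta^{-2}\|\rho f\|^2+\|\rho\nabla f\|^2$. The derivative of the weight contributes at most $2\kappa\delta^{-1}\|\rho f\|\,\|\rho\nabla f\|$, which is absorbed if $\kappa$ is small. Hence
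\begin{equation}\label{E6}
|m|\delta^{-2}\|\rho f\|^2+\|\rho\nabla f\|^2\lesssim\delta^2|m|^{-1}\|\rho g\|^2+\|\rho\vh\|^2.
\end{equation}
For general $b$, subtract $f^b=b\,r^ne^{im\varphi}$ with $n=|m|+1/\delta$. As $\rho\le r^{-\kappa/\delta}$, we have
\[
\|\rho f^b\|^2\lesssim\delta|b|^2,\qquad\|\rho\nabla f^b\|^2\lesssim n|b|^2\lesssim|m|\delta^{-1}|b|^2.
\]
It remains to apply \eqref{E6} to $f-f^b$, whose data are $g-ipm\delta^{-2}f^b$ and $\vh+\nabla f^b$.

(ii) The field $\nabla f+\vh$ is azimuthal and of order zero, hence solenoidal. We only need to show $\|\rho f\|\lesssim\delta\|\rho\nabla f\|$. On $\{r<\delta\}$ this is Poincar\'e's inequality, since $\rho$ varies there by a bounded factor. For $r\ge\delta$,
\[
\rho(r)r^{1/2}|f(r)|\le\int_\delta^re^{-\kappa(r-s)/\delta}\Big(1+\frac{r-s}{\delta}\Big)^{1/2}\rho(s)s^{1/2}|f'(s)|\,\D s,
\]
and Young's convolution inequality applies.
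\end{proof}

\begin{Lemma}\label{LE2}
Let $W$ have only modes of even order, and let $\vV\in H^1_\sigma$ satisfy $\curl\vV=W$. Then
\begin{align}
\sum_m\jb m^2\|\vV_m\|_{L^\infty}&\lesssim\delta[W],\label{E7}\\
\sum_m\jb m\big(\|V^r_m\|_{L^\infty}+\|dV^\varphi_m\|_{L^\infty}\big)&\lesssim\delta^2[W],\label{E8}\\
\sum_m\jb m^{5/2}\|V_m^\varphi\|_{(1)}&\lesssim\delta^{1/2}[W].\label{E9}
\end{align}
\end{Lemma}

\begin{proof}
The stream function of $\vV_m$ has the profile $-\int_0^1G_m(r,s)\hat W_m(s)s\,\D s$, where
\[
G_0=-\log\max\{r,s\},\qquad G_m=\frac1{2|m|}\bigg(\Big(\frac{\min\{r,s\}}{\max\{r,s\}}\Big)^{|m|}-(rs)^{|m|}\bigg)\quad(m\ne0).
\]
Put $K(r,s)=1/r$ for $s<r$, and $K(r,s)=r/s^2$ for $s>r$. We differentiate $G_m$, and use $|m|\ne1$ together with $1-s^{2|m|}\le2|m|(1-s)$. This gives
\[
|\partial_rG_m|+\frac{|m|}rG_m\lesssim K,\qquad(1-r)|\partial_rG_m|+\frac{|m|}rG_m\lesssim\jb m(1-s)K.
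\]
Moreover, $\int_0^1K^2s\,\D s\le1$, and $K\le2$ for $s\ge1/2$. Consequently,
\[
\int_0^1K^2(1-s)^{2j}\rho(s)^{-2}s\,\D s\lesssim\delta^{2j+1},\qquad j=0,1,
\]
uniformly in $r$. The Cauchy--Schwarz inequality now gives \eqref{E7} and \eqref{E8}. Finally, $|\partial_rG_m(1,s)|=s^{|m|}$. Hence $\|V_m^\varphi\|_{(1)}\lesssim\jb m^{-1/2}\|W_m\|$, which implies \eqref{E9}.
\end{proof}

\subsection{The fixed point}

Let $(\Theta,W)$ be real functions with the above parities. Insert them, with the associated $\vV$, in the right--hand sides and the boundary data of \eqref{E1}, \eqref{E2}. Let $(\widetilde\Theta,\widetilde W)$ be the solution given by Lemma \ref{LE1}, where part (ii) is used for $\widetilde W_0$. It has the same parities.

By Lemmas \ref{LE1}, \ref{LE2} and by \eqref{E5}, there is a constant $C_1$ such that $[\Theta^0]_1\le C_1$ and
\begin{equation}\label{E10}
\begin{aligned}
[\widetilde\Theta-\Theta^0]_1&\le C_1\,\delta^2[W]\,[\Theta],\\
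\delta^2[\widetilde W]_1&\le C_1\Big(\eps[\Theta]+\big(\delta^2[W]\big)^2+\delta^{1/2}\,\delta^2[W]\Big).
\end{aligned}
\end{equation}
The map $(\Theta,W)\mapsto(\widetilde\Theta,\widetilde W)$ is a sum of constant, linear, and bilinear terms, so the corresponding estimates also hold for differences. If $\beta_0$ is small, it sends the set
\[
\big\{[\Theta]\le2C_1,\ \delta^2[W]\le4C_1^2\eps\big\}
\]
into its interior. On this set, its Lipschitz constant in the norm $\eps^{1/2}[\Theta]+\delta^2[W]$ is $O(\eps^{1/2}+\delta^{1/2})$. We obtain a unique fixed point, and \eqref{E10} shows that
\begin{equation}\label{E11}
[\Theta]_1\lesssim1,\qquad[\Theta-\Theta^0]_1+\delta^2[W]_1\lesssim\beta.
\end{equation}
Both the map and the norms depend continuously on $\delta$, hence so does the fixed point. Note that $\Theta,W\in H^1$ and $\vV\in H^2$. By \eqref{E7} and \eqref{E8},
\begin{equation}\label{E12}
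\|\vV\|_{L^\infty}\lesssim\beta/\delta,\qquad\|V^r\|_{L^\infty}+\|d\vV\|_{L^\infty}\lesssim\beta.
\end{equation}

\subsection{Balance of torques}

With $\omega=\curl\vu$, the equation in \eqref{E2} reads $\Pra^{-1}\vu\cdot\nabla\omega-\Delta\omega=\Ra\,\partial_1\Theta$. We test it with $(1-r^2)/2$. If $\psi$ is the stream function of $\vu$, the convective term is a multiple of $\intO\Delta\psi\,\pp\psi\dx=0$. We find
\[
\intB(2u^\varphi-\omega)\dS=\Ra\intO x_1\Theta\dx.
\]
Therefore \eqref{E3} is equivalent to
\begin{equation}\label{E13}
\Ra\intO x_1\Theta\dx-\beta\intB u^\varphi\dS=0.
\end{equation}

To evaluate the first integral, we distinguish $r<1/2$ from $r>1/2$ and use \eqref{E11}, \eqref{E12}:
\[
\|\rho\,\vV\cdot\nabla\Theta\|\lesssim\big(\|V^r\|_{L^\infty}+\|d\vV\|_{L^\infty}\big)\|\rho\nabla\Theta\|+\|\vV\|_{L^\infty}\|\rho\,\pp\Theta\|\lesssim\beta\delta^{-1/2}.
\]
Lemma \ref{LE1}(i), applied with $g=-(\vV\cdot\nabla\Theta)_{\pm1}$, yields $\|\rho(\Theta-\Theta^0)_{\pm1}\|\lesssim\beta\delta^{3/2}$. Since $\|\rho^{-1}\|\lesssim\delta^{1/2}$, we deduce from \eqref{w6} that
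\begin{equation}\label{E14}
\intO x_1\Theta\dx=\frac{\pi\delta}{\sqrt2}\big(1+O(\delta)\big).
\end{equation}
By \eqref{E12} and \eqref{E14}, the left--hand side of \eqref{E13} equals
\[
\pi\delta^{-2}\Big(\frac{\eps}{\sqrt2}-2\beta+O(\beta\delta)\Big).
\]
It is negative for $\eps=2\beta$ and positive for $\eps=4\beta$, so it vanishes for some $\delta$ in the range \eqref{E0}. For this $\delta$, Navier's condition holds. The momentum equation follows from the vorticity equation because $\Omega$ is simply connected. We have proved the following result.

\begin{mdframed}
\begin{Theorem}[{\bf Convective equilibria}]\label{TE}
Assume \eqref{w0} with $\beta_0=\beta_0(\Pra)$ sufficiently small. Then problem \eqref{i1}--\eqref{i5} has an equilibrium $(\vu_s,\Theta_s)$ with $\vu_s=\delta^{-2}x^\perp+\vV$, where
\begin{equation}\label{E15}
\Ra\,\delta^3=2\sqrt2\,\beta\big(1+O(\delta)\big).
\end{equation}
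The functions $\Theta=\Theta_s$, $\vV$, and $W=\curl\vV$ satisfy \eqref{E11}, \eqref{E12}, and \eqref{E14}.
\end{Theorem}
\end{mdframed}

The maximum principle gives $|\Theta_s|\le1$. Reflection in the vertical axis produces a second equilibrium that rotates clockwise. Everything we prove about $(\vu_s,\Theta_s)$ applies to it as well.

\section{Uniform resolvent bounds}
\label{R}

We linearize at $(\vu_s,\Theta_s)$. The perturbation of the velocity is denoted by $\vv$. The perturbation of $\mathcal T$ is denoted by $\vt\in H^1_0$, so that the temperature is perturbed by $\Lambda\vt$. All functions in this section are complex valued.

For $\vv\in H^1_\sigma$, we have
\[
x^\perp\cdot\nabla\vv+\vv\cdot\nabla x^\perp=\pp\vv+2\vv^\perp.
\]
Both $\vv^\perp$ and $(\Lambda\vt-\vt)\ve_2$ are gradients. Let $\mathbb A$ be the Stokes operator without friction, $\langle\mathbb A\vv,\vxi\rangle=2\intO\mathbb D\vv:\mathbb D\vxi\dx$. The resolvent problem with data $\vf^0,g^0\in L^2$ then takes the form
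\begin{align}
\Pra^{-1}(\lambda+\delta^{-2}\pp)\vv+\mathbb A\vv&=\Ra\,\mathbb P(\vt\ve_2)+\vf\quad\text{in }(H^1_\sigma)',\label{R1}\\
(\lambda\Lambda+\delta^{-2}\pp-\Delta)\vt&=g\quad\text{in }H^{-1},\label{R2}
\end{align}
where
\begin{align}
\langle\vf,\vxi\rangle&=\intO\Big(\vf^0-\Pra^{-1}(\vV\cdot\nabla\vv+\vv\cdot\nabla\vV)\Big)\cdot\vxi\dx-\beta\intB\vv\cdot\vxi\dS,\label{R3}\\
g&=g^0-\vV\cdot\nabla\vt-\vv\cdot\nabla\Theta_s.\label{R4}
\end{align}

\begin{mdframed}
\begin{Theorem}[{\bf Uniform resolvent bound}]\label{TR}
Assume \eqref{w0} with $\beta_0=\beta_0(\Pra)$ sufficiently small, and let
\begin{equation}\label{R5}
\operatorname{Re}\lambda\ge-\Pra\,\beta.
\end{equation}
Then any solution $(\vv,\vt)\in H^1_\sigma\times H^1_0$ of \eqref{R1}--\eqref{R4} satisfies
\[
\|\vv\|_++\delta^{-3/2}\|\nabla\vt\|\lesssim\beta^{-1}\big(\|\vf^0\|+\delta^{-3/2}\|g^0\|\big).
\]
\end{Theorem}
\end{mdframed}

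The rest of the section is devoted to the proof. We assume \eqref{R5} throughout.

\subsection{Advection terms}

\begin{Lemma}\label{LR1}
For $\vv,\vxi\in H^1_\sigma$, $\vt\in H^1_0$, and any scalar function $Q$,
\begin{align}
\|\vv\cdot\nabla Q\|_{-1}&\lesssim\delta^{3/2}[Q]_1\|\vv\|_+,\label{R6}\\
\|\vV\cdot\nabla\vt\|_{-1}&\lesssim\beta\|\nabla\vt\|,\label{R7}\\
\Big|\intO(\vV\cdot\nabla\vv+\vv\cdot\nabla\vV)\cdot\vxi\dx\Big|&\lesssim\beta\|\vv\|_+\|\vxi\|_-.\label{R8}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{w3},
\[
\|\vv\cdot\nabla Q\|_{(r)}\lesssim\ell\,\|\vv\|_+\sum_m\Big(d\,|\hat Q_m'|+\frac{|m|}r|\hat Q_m|\Big)
\lesssim\ell\,\|\vv\|_+\sum_m\Big(d\,\|\nabla Q_m\|_{(r)}+|m|\,\|Q_m\|_{(r)}\Big).
\]
In the last step, we bounded $|m|\,|\hat Q_m|/r$ by the gradient for $r<1/2$. Since $\|d^j\ell^2\rho^{-1}\|\lesssim\delta^{j+1/2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{R9}
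\int_0^1d^j\ell\,\|\vv\cdot\nabla Q\|_{(r)}\,r\,\D r\lesssim\delta^{j+1}[Q]_1\|\vv\|_+,\qquad j=\tfrac12,\,1.
\end{equation}
Any $\phi\in H^1_0$ satisfies $\|\phi\|_{(r)}\lesssim d^{1/2}\ell\,\|\nabla\phi\|$. Thus \eqref{R9} with $j=1/2$ proves \eqref{R6}. Estimate \eqref{R7} follows from \eqref{E12} and Hardy's inequality $\|\phi/d\|\lesssim\|\nabla\phi\|$.

To prove \eqref{R8}, let $\phi$ be the stream function of $\vxi$. Integrating by parts, we get
\[
\intO(\vV\cdot\nabla\vv+\vv\cdot\nabla\vV)\cdot\vxi\dx=\intO\curl\vv\,\big(V^r\xi^\varphi-V^\varphi\xi^r\big)\dx-\intO\phi\,\vv\cdot\nabla W\dx.
\]
By \eqref{w3}, \eqref{R9} with $j=1$, and \eqref{E11}, the last integral is
\[
O\big(\delta^2[W]_1\|\vv\|_+\|\vxi\|_-\big)=O\big(\beta\|\vv\|_+\|\vxi\|_-\big).
\]
We expand the other integral in modes. As $\xi^r_m$ vanishes on $\partial\Omega$, Hardy's inequality gives $\|\xi_m^r/d\|\lesssim\|\vxi_m\|_{H^1}$. The integral is therefore bounded by a multiple of
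\[
\sum_k\big(\|V_k^r\|_{L^\infty}+\|dV_k^\varphi\|_{L^\infty}\big)\sum_m\|\vv_{-k-m}\|_{H^1}\|\vxi_m\|_{H^1}.
\]
Since $1\le\jb k^{1/2}\jb{k+m}^{1/2}\jb m^{-1/2}$, estimates \eqref{E8} and \eqref{E11} complete the proof.
\end{proof}

\subsection{Buoyancy}

Let $Z$ be the space of fields in $H^1_\sigma$ that are $L^2$--orthogonal to $x^\perp$. Let $\mathbb Q$ be the $L^2$--orthogonal projection onto the closure of $Z$; it is bounded on $H^1$. The only rigid motions tangent to $\partial\Omega$ are the multiples of $x^\perp$, so Korn's inequality gives $\|\vw\|_{H^1}\lesssim\|\mathbb D\vw\|$ on $Z$. Hence $\mathbb A$ defines a self--adjoint operator with form domain $Z$ and spectrum in $[\nu_1,\infty)$ for some $\nu_1>0$. It commutes with rotations.

On modes of order $m$, the operator $\lambda+\delta^{-2}\pp$ acts as multiplication by
\[
\lambda_m=\lambda+im\delta^{-2}.
\]
If $\beta_0\le\nu_1/2$, then $|\Pra^{-1}\lambda_m+\nu|\gtrsim|\lambda_m|+\nu$ for all $\nu\ge\nu_1$. By the spectral theorem, the solution $\vw\in Z$ of $(\Pra^{-1}\lambda_m+\mathbb A)\vw=\mathbf F$ satisfies
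\begin{equation}\label{R10}
\|\vw\|_{H^1}\lesssim\|\mathbf F\|_{Z'},\qquad\text{and}\qquad|\lambda_m|\,\|\vw\|_{H^1}\lesssim\|\mathbf F\|_{H^1}\ \text{ if }\mathbf F\in Z.
\end{equation}

The following lemma is the key step. Part (ii) gains exactly the factor that is needed to close the loop with \eqref{R6}.

\begin{Lemma}\label{LR2}
Let $\vt\in H_0^1$ solve \eqref{R2} for some $g\in H^{-1}$. Then:

{\rm (i)} $\|\nabla\vt\|\lesssim\|g\|_{-1}$.

{\rm (ii)} The solution $\vw\in Z$ of $\Pra^{-1}(\lambda+\delta^{-2}\pp)\vw+\mathbb A\vw=\mathbb Q(\vt\ve_2)$ satisfies
\[
\|\vw\|_+\lesssim\delta^{3/2}\|g\|_{-1}.
\]

{\rm (iii)} If $|\lambda|\le\delta^{-2}/2$, then $\big|\intO x_1\vt\dx\big|\lesssim\delta^{3/2}\|g\|_{-1}$.
\end{Lemma}

\begin{proof}
The operator $\Lambda$ is the identity on modes of non--zero order. Therefore
\begin{equation}\label{R11}
\lambda_k\Lambda\vt_k-\Delta\vt_k=g_k\quad\text{for all }k.
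\end{equation}
We test this equation with $\bar\vt_k$. We have $\operatorname{Re}\lambda_k\ge-1$ and $0<\Lambda\le1$, and the first Dirichlet eigenvalue of the disk exceeds $5$. It follows that
\begin{equation}\label{R12}
\|\nabla\vt_k\|+|\lambda_k|^{1/2}\|\Lambda\vt_k\|\lesssim\|g_k\|_{-1}.
\end{equation}
This proves (i).

The mode $\vw_m$ is forced only by $\vt_k$ with $k=m\pm1$. Fix such a $k$, and let $\vw_{m,k}$ be the corresponding part of $\vw_m$. To prove (ii), it suffices to show that
\begin{equation}\label{R13}
\|\vw_{m,k}\|_{H^1}\lesssim\delta^{3/2}\jb m^{-1/2}\|g_k\|_{-1}.
\end{equation}
By the first estimate in \eqref{R10}, this follows whenever
\begin{equation}\label{R14}
\Big|\intO\vt_k\bar\xi_2\dx\Big|\lesssim\delta^{3/2}\jb m^{-1/2}\|g_k\|_{-1}\|\vxi\|_{H^1}\quad\text{for all modes }\vxi\in H^1_\sigma\text{ of order }m.
\end{equation}
Since $|\lambda_m-\lambda_k|=\delta^{-2}$, one of the following three cases occurs.

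\medskip
\noindent\emph{Case 1: $\jb m\ge1/\delta$.} By \eqref{w2} and \eqref{R12},
\[
\|\vt_k\|\,\|\vxi\|\lesssim\jb m^{-2}\|g_k\|_{-1}\|\vxi\|_{H^1}.
\]
As $\jb m^{-2}\le\delta^{3/2}\jb m^{-1/2}$, we obtain \eqref{R14}.

\medskip
\noindent\emph{Case 2: $\jb m\le1/\delta$ and $|\lambda_m|\ge\delta^{-2}/2$.} The second estimate in \eqref{R10} gives
\[
\|\vw_{m,k}\|_{H^1}\lesssim\delta^2\|\mathbb Q(\vt_k\ve_2)\|_{H^1}\lesssim\delta^2\|g_k\|_{-1}.
\]
As $\delta^2\le\delta^{3/2}\jb m^{-1/2}$, we obtain \eqref{R13} directly.

\medskip
\noindent\emph{Case 3: $\jb m\le1/\delta$ and $|\lambda_k|\ge\delta^{-2}/2$.} Since $\intO\xi_2\dx=0$, we may replace $\vt_k$ by $\Lambda\vt_k$ in \eqref{R14}. Let $\chi=\min\{1,d/\delta\}$. By \eqref{w2},
\[
\|\vxi\|_{L^2(\{d<\delta\})}\lesssim\delta^{1/2}\jb m^{-1/2}\|\vxi\|_{H^1},\qquad\text{and so}\qquad\|\nabla(\chi\xi_2)\|\lesssim\delta^{-1/2}\jb m^{-1/2}\|\vxi\|_{H^1}.
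\]
Testing \eqref{R11} with $\chi\bar\xi_2\in H^1_0$ yields
\[
\Big|\intO\Lambda\vt_k\,\chi\bar\xi_2\dx\Big|\lesssim\delta^2\|g_k\|_{-1}\|\nabla(\chi\xi_2)\|.
\]
For the remaining part, \eqref{R12} gives
\[
\Big|\intO\Lambda\vt_k\,(1-\chi)\bar\xi_2\dx\Big|\lesssim\delta\|g_k\|_{-1}\|\vxi\|_{L^2(\{d<\delta\})}.
\]
Adding the two bounds proves \eqref{R14}, and (ii) follows.

\medskip
Finally, let $|\lambda|\le\delta^{-2}/2$. Then $|\lambda_{\pm1}|\ge\delta^{-2}/2$, so Case 3 applies with $m=0$. Taking $\vxi=x^\perp$ in \eqref{R14} proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{TR}}

Put $E=\|\vf^0\|+\delta^{-3/2}\|g^0\|$, and decompose
\[
\vv=a\,x^\perp+\vw,\qquad a\in\mathbb C,\quad\vw\in Z.
\]
Recall that $\Ra\,\delta^3\lesssim\beta$.

\medskip
\noindent{\bf Step 1: The non--rigid part.}
Let $\|\vf\|_*$ be the norm dual to $\|\cdot\|_-$. We restrict \eqref{R1} to test functions in $Z$. Applying \eqref{R10} mode by mode, together with Lemma \ref{LR2}(ii), we get
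\begin{equation}\label{R15}
\|\vw\|_+\lesssim\Ra\,\delta^{3/2}\|g\|_{-1}+\|\vf\|_*.
\end{equation}
By \eqref{w2},
\[
\|\vxi\|\lesssim\|\vxi\|_-,\qquad\Big|\intB\vv\cdot\vxi\dS\Big|\lesssim\|\vv\|_{H^1}\|\vxi\|_-.
\]
Also $\vV\cdot\nabla\vv+\vv\cdot\nabla\vV\in L^2$, because $\vV\in H^2$. Hence the right--hand side of \eqref{R15} is finite, and $\|\vv\|_+<\infty$.

Lemma \ref{LR1}, Lemma \ref{LR2}(i), and \eqref{E11} now give
\[
\|\vf\|_*\lesssim E+\beta\|\vv\|_+,\qquad\|g\|_{-1}\lesssim\|g^0\|+\beta\|g\|_{-1}+\delta^{3/2}\|\vv\|_+.
\]
For small $\beta_0$, we conclude that
\begin{equation}\label{R16}
\|\nabla\vt\|\lesssim\|g\|_{-1}\lesssim\delta^{3/2}\big(E+\|\vv\|_+\big),\qquad\|\vw\|_+\lesssim E+\beta\|\vv\|_+.
\end{equation}

\medskip
\noindent{\bf Step 2: Angular momentum.}
We test \eqref{R1} with $x^\perp$. The advection terms drop out, because $\vV\otimes\vv+\vv\otimes\vV$ is symmetric and $\nabla x^\perp$ is antisymmetric. Using \eqref{R16} to bound the boundary integral of $\vw$, we find
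\begin{equation}\label{R17}
\Big(\frac{\pi\lambda}{2\Pra}+2\pi\beta\Big)a=\Ra\intO x_1\vt\dx+O\big(E+\beta^2\|\vv\|_+\big).
\end{equation}
We claim that
\begin{equation}\label{R18}
|a|\lesssim\beta^{-1}E+\beta\|\vv\|_+.
\end{equation}
If $|\lambda|\ge\delta^{-2}/2$, this follows from \eqref{R16} and \eqref{R17}, because $\Ra\,\delta^{7/2}\lesssim\beta$.

Suppose therefore that $|\lambda|\le\delta^{-2}/2$. We write $g=-a\,\pp\Theta^0+g'$, where
\[
g'=g^0-\vV\cdot\nabla\vt-\vw\cdot\nabla\Theta_s-a\,x^\perp\cdot\nabla(\Theta_s-\Theta^0).
\]
Lemma \ref{LR1}, \eqref{E11}, and \eqref{R16} yield $\|g'\|_{-1}\lesssim\delta^{3/2}(E+\beta\|\vv\|_+)$. By Lemma \ref{LR2}(iii), the contribution of $g'$ to the torque $\Ra\intO x_1\vt\dx$ is $O(\beta E+\beta^2\|\vv\|_+)$.

The response to the source $-\pp\Theta^0=\frac12\sum_\pm B_{\pm\zeta_0}e^{\pm i\varphi}$ is explicit. By \eqref{w4}, it equals
\[
\frac1{2\lambda}\sum_\pm\big(B_{\pm\zeta_0}-B_{\pm\zeta_0+\lambda}\big)e^{\pm i\varphi},
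\]
understood as a limit when $\lambda=0$. Its integral against $x_1$ is
\[
\tau(\lambda)=-\frac\pi2\sum_\pm\int_0^1\mu'(\pm\zeta_0+t\lambda)\,\D t.
\]
Thus \eqref{R17} becomes
\begin{equation}\label{R19}
D(\lambda)\,a=O\big(E+\beta^2\|\vv\|_+\big),\qquad D(\lambda)=\frac{\pi\lambda}{2\Pra}+2\pi\beta-\Ra\,\tau(\lambda).
\end{equation}

The points $\pm\zeta_0+t\lambda$ have modulus at least $\delta^{-2}/2$ and lie in the sector where \eqref{w5} holds. Hence $\Ra\,|\tau(\lambda)|\lesssim\beta$. If $|\lambda|\ge1$, this gives $|D(\lambda)|\ge\beta$ for small $\beta_0$. If $|\lambda|\le1$, then \eqref{w5} gives
\[
\tau(\lambda)=\frac\pi2\operatorname{Re}\big(\zeta_0^{-3/2}\big)+O(\delta^4)=-\frac{\pi\delta^3}{2\sqrt2}+O(\delta^4).
\]
In particular, $\operatorname{Re}\tau(\lambda)<0$: faster rotation reduces the buoyancy torque. By \eqref{R5}, we then have $\operatorname{Re}D(\lambda)\ge2\pi\beta-\pi\beta/2\ge\beta$. In both cases, \eqref{R19} implies \eqref{R18}.

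\medskip
\noindent{\bf Step 3: Conclusion.}
Combining \eqref{R16} and \eqref{R18}, we arrive at
\[
\|\vv\|_+\lesssim\beta^{-1}E+\beta\|\vv\|_+.
\]
The last term is absorbed if $\beta_0$ is small. The bound for $\vt$ then follows from \eqref{R16}.\qed

\section{Convergence to equilibria}
\label{C}

From now on, $\beta_0$ is fixed so that Theorems \ref{TE} and \ref{TR} hold. We abbreviate $\mathcal R=\Ra/\beta$. By \eqref{E15} and \eqref{w0}, $\mathcal R$ is comparable to $\delta^{-3}$, and $\beta^{-1}\le\mathcal R$.

\begin{mdframed}
\begin{Theorem}[{\bf Stability of the rolls}]\label{TC}
Assume \eqref{w0}. There are constants $c,C>0$, depending only on $\Pra$ and $\alpha$, with the following property. If $(\vu,\Theta)$ is a weak solution of \eqref{i1}--\eqref{i5} whose initial data satisfy
\[
\|\vu_0-\vu_s\|+\|\Theta_0-\Theta_s\|\le c\,\mathcal R^{-6},
\]
then for all $t\ge0$,
\[
\|\vu(t)-\vu_s\|+\|\Theta(t)-\Theta_s\|\le C\,\mathcal R^3e^{-\Pra\,\beta t}\big(\|\vu_0-\vu_s\|+\|\Theta_0-\Theta_s\|\big).
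\]
\end{Theorem}
\end{mdframed}

\begin{proof}
{\bf Step 1: Abstract form.}
Let $\mathcal H=L^2_\sigma\times L^2$, with the norm
\[
|y|^2=\Pra^{-1}\|\vv\|^2+\intO\bar\vt\,\Lambda\vt\dx,\qquad y=(\vv,\vt).
\]
Let $\mathcal V=H^1_\sigma\times H^1_0$, so that $\mathcal V\subset\mathcal H\subset\mathcal V'$. The perturbation $y=(\vu-\vu_s,\mathcal T-\mathcal T_s)$ solves
\[
\dot y+\mathcal Ly=\mathcal N(y).
\]
Here $\mathcal L:\mathcal V\to\mathcal V'$ is the linearized operator: the equation $(\lambda+\mathcal L)y=(\vv^0,\vt^0)$ is \eqref{R1}--\eqref{R4} with $\vf^0=\Pra^{-1}\vv^0$ and $g^0=\Lambda\vt^0$. The term $\mathcal N(y)$ consists of $\Div(\vv\otimes\vv)$ and $\Div(\vt\vv)$. Ladyzhenskaya's inequality gives
\begin{equation}\label{C1}
\|\mathcal N(y)\|_{\mathcal V'}\lesssim|y|\,\|y\|_{\mathcal V}.
\end{equation}

The operators $\pp$ and $\vV\cdot\nabla$ are skew--symmetric. The remaining lower order terms in $\langle\mathcal Ly,y\rangle$ are bounded by a multiple of
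\[
\|\vV\|_{L^\infty}\|\vv\|\,\|\nabla\vv\|+\Ra\,\|\vt\|\,\|\vv\|+\|\Theta_s\|_{L^\infty}\|\vv\|\,\|\nabla\vt\|.
\]
Hence \eqref{E12} and Korn's inequality provide a number $M$ with $1\le M\lesssim\mathcal R$ such that
\begin{equation}\label{C2}
\operatorname{Re}\langle\mathcal Ly,y\rangle+M|y|^2\gtrsim\|y\|_{\mathcal V}^2.
\end{equation}
Since $\mathcal V$ is compactly embedded in $\mathcal H$, the operator $\lambda+\mathcal L$ is Fredholm of index zero. Put $\gamma=\Pra\,\beta\le1$. By Theorem \ref{TR}, $\lambda+\mathcal L$ is invertible for $\operatorname{Re}\lambda\ge-\gamma$, and
\begin{equation}\label{C3}
\|(\lambda+\mathcal L)^{-1}\|_{\mathcal H\to\mathcal H}\lesssim\beta^{-1}\delta^{-3/2}\lesssim\mathcal R^{3/2}.
\end{equation}

\medskip
\noindent{\bf Step 2: Linear estimate.}
Fix $T>0$, and set $Y=e^{\gamma t}y$. Let $F=e^{\gamma t}\mathcal N(y)$ on $(0,T)$, extended by zero for $t>T$. On $(0,T)$ we have $Y=Y_1+Y_2$, where $Y_1$ and $Y_2$ solve on $(0,\infty)$
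\begin{align*}
\dot Y_1+(\mathcal L+M)Y_1&=F,&Y_1(0)&=y(0),\\
\dot Y_2+(\mathcal L-\gamma)Y_2&=(M+\gamma)Y_1,&Y_2(0)&=0.
\end{align*}
Let $S=|y(0)|+\|F\|_{L^2(0,T;\mathcal V')}$. The energy estimate based on \eqref{C2} gives $\|Y_1\|_{L^2(0,\infty;\mathcal V)}\lesssim S$.

The Laplace transform of $Y_2$ equals $(M+\gamma)(\lambda-\gamma+\mathcal L)^{-1}\widehat Y_1(\lambda)$. This function is holomorphic for $\operatorname{Re}\lambda>0$. By \eqref{C3} and the Paley--Wiener theorem,
\[
\|Y_2\|_{L^2(0,\infty;\mathcal H)}\lesssim\mathcal R^{5/2}S.
\]
Finally, we apply the energy estimate to $\dot Y+(\mathcal L-\gamma)Y=F$:
\[
X(T):=\sup_{0\le t\le T}|Y(t)|+\|Y\|_{L^2(0,T;\mathcal V)}\lesssim S+M^{1/2}\|Y\|_{L^2(0,T;\mathcal H)}\lesssim\mathcal R^3S.
\]

\medskip
\noindent{\bf Step 3: Continuity argument.}
By \eqref{C1}, there is $C_2\ge1$, depending only on $\Pra$ and $\alpha$, such that
\[
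X(T)\le C_2\mathcal R^3\big(|y(0)|+X(T)^2\big).
\]
The function $X$ is continuous, and $X(0)=|y(0)|$. If $|y(0)|<(2C_2\mathcal R^3)^{-2}$, it follows that $X(T)\le2C_2\mathcal R^3|y(0)|$ for all $T$. Since $\Theta-\Theta_s=\Lambda\vt$, this is the desired conclusion.
\end{proof}

\section{Heat transport and stationary statistical solutions}
\label{N}

Let $\mathcal O^+\subset L^2_\sigma\times L^2$ be the set of initial data whose solution converges in $L^2$ to $(\vu_s,\Theta_s)$. Let $\mathcal O^-$ be the corresponding set for the reflected equilibrium. By \eqref{E12}, the angular momentum of $\vu_s$ equals $\frac\pi2\delta^{-2}(1+O(\delta))$. Reflection reverses its sign, so $\mathcal O^+$ and $\mathcal O^-$ are disjoint. By Theorem \ref{TC} and continuous dependence on the data, both sets are open.

For initial data in $\mathcal O^+\cup\mathcal O^-$, the limit in \eqref{i6} exists, and
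\[
\Nu=1+\frac1\pi\Big(\delta^{-2}\intO x_1\Theta_s\dx+\intO V_2\Theta_s\dx\Big).
\]
Estimate \eqref{E11} gives $\|\Theta_s\|_{L^1}\le\|\rho^{-1}\|\,\|\rho\,\Theta_s\|\lesssim\delta$. By \eqref{E12}, the last integral is therefore $O(\beta)$. We now use \eqref{E14} and \eqref{E15}:
\[
\Nu=\frac1{\sqrt2\,\delta}+O(1),\qquad\frac1\delta=\frac1{\sqrt2}\Big(\frac{\Ra}{\beta}\Big)^{1/3}+O(1).
\]
This proves our main result.

\begin{mdframed}
\begin{Theorem}[{\bf Classical law on an open set of data}]\label{TN}
For every $\Pra>0$ there are constants $\beta_0,C>0$ with the following property. Let $0<\beta\le\beta_0$, $\Ra\ge1$, and $\alpha\ge0$. Then there exist two disjoint, non--empty, open sets $\mathcal O^\pm\subset L^2_\sigma\times L^2$ such that every weak solution of \eqref{i1}--\eqref{i5} starting in $\mathcal O^\pm$ converges exponentially fast to the corresponding convection roll, and
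\[
\Big|\Nu-\frac12\Big(\frac{\Ra}{\beta}\Big)^{1/3}\Big|\le C.
\]
\end{Theorem}
\end{mdframed}

\begin{Remark}
For data in $\mathcal O^\pm$, the stationary statistical solution carried by the $\omega$--limit set, in the sense of \cite{FRS}, is the Dirac mass at a roll. Ergodic averages of continuous observables converge for each such datum, and the limit depends on the sense of rotation. Thus, for every $\Ra\ge1$, the problem has at least two stationary statistical solutions with open basins of attraction.

An open set has positive mass for any probability measure of full support on $L^2_\sigma\times L^2$. Hence, for this problem, no upper bound on $\Nu$ with an exponent below $1/3$ can hold even for almost all initial data.
\end{Remark}

\begin{Remark}
The quantity $\Ra\,\delta^3$ is the Rayleigh number of the boundary layer. The heuristic derivation of the classical law postulates that it stays of order one. Here it is fixed by the balance of torques \eqref{E15}, and its smallness is what closes the proof of Theorem \ref{TR}. For large $\beta$ we expect the boundary layer to become unstable. Whether the classical law then persists on an open set of data remains open.
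\end{Remark}

\end{document}
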